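\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof of the APcN property of a class of power functions in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Let $q=2^n$. Tu, Zeng, Jiang and Tang showed that the power function $x^{q^3+q^2+q-1}$ is an APcN permutation of $\F_{q^4}$ for every $c\ne 1$ with $c^{q^2+1}=1$. We give a self-contained proof of about one page. Two identities show that a solution of the $c$-differential equation is determined by its component on the unit circle, and that the $(q+1)$th power of this component satisfies a quadratic equation. The same quadratic equation also yields the $c$-differential spectrum.
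}
\end{quote}

\section{Introduction}\label{intro}

The resistance of an S-box $F$ to the differential attack \cite{BS} is governed by the number of solutions of the equations $F(x+a)-F(x)=b$ with $a\neq 0$. The largest such number is Nyberg's differential uniformity \cite{N}. Motivated by the multiplicative differentials of \cite{borisov}, Ellingsen, Felke, Riera, St\u{a}nic\u{a} and Tkachenko \cite{EFRST} inserted a multiplier $c$ into these equations.

\begin{definition}\label{defn1}
Let $F$ be a map from a finite field $\F$ to itself, and let $c\in\F\setminus\{1\}$. For $a,b\in\F$, put
$${_c\Delta_F}(a,b)=\#\{x\in\F: F(x+a)-cF(x)=b\}.$$
The maximum ${_c\Delta_F}$ of these numbers is the $c$-differential uniformity of $F$. If ${_c\Delta_F}=2$, then $F$ is almost perfect $c$-nonlinear (APcN).
\end{definition}

Let $q=2^n$ and $d=q^3+q^2+q-1$. Tu, Zeng, Jiang and Tang \cite{TZJT} (see also \cite{TLWZTJ}) proved that $x^d$ is APcN over $\F_{q^4}$ whenever $c^{q^2+1}=1$ and $c\ne1$, and they found its $c$-differential spectrum. The proof in \cite{TZJT} uses two unknown $(q+1)$th roots of unity. Elimination leads to a quartic polynomial, which is factored, and the surplus solutions are then excluded by computing absolute traces. This takes six preparatory propositions and an appendix. For the ordinary differential equation of $x^d$, that is, for $c=1$, alternative treatments were given by Kim and Mesnager \cite{KM} and by Qian, Shi and Lu \cite{QSL}. We know of no alternative proof of the APcN property.

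In this paper, we give such a proof by taking as unknowns the components of $x$ and $x+1$ in the group of $(q^2+1)$th roots of unity. The closest earlier work in method is that of Wang, Mesnager, Li and Zeng \cite{WMLZ}, who used these components to find the $c$-differential uniformity of the Niho power functions $x^{(2^m-1)(2^k+1)^{-1}+1}$ over $\F_{2^{2m}}$ for odd $m$; see \cite{XMLHZ,LXXYZ} for $c=1$. Up to a field automorphism, $x^d$ is the member of this family with $m=2n$ and $k=n$. Our relations \eqref{eq-s} and the resulting polynomial \eqref{eq-P} are the counterparts of the system in \cite[Proposition 2]{WMLZ} and of its eliminant. For even $m$, that paper reports only computer experiments.

Two observations make our proof short. First, for the present exponent the eliminant is quadratic. Second, the identities \eqref{eq-w} hold for every solution and allow it to be recovered from a root of that quadratic. Hence we need no separate discussion of solutions in the subfield, of a vanishing determinant, or of $b$ on the unit circle, all of which occur in \cite{WMLZ}. No traces and no results from the papers above are used.

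\section{Preliminaries}\label{pres}

Throughout, $n\ge1$, $q=2^n$, $d=q^3+q^2+q-1$, and $F(x)=x^d$ on $\F_{q^4}$. The {\it conjugate} of $x\in\F_{q^4}$ is $\bar x=x^{q^2}$, and the {\it unit circle} is
$$U=\mu_{q^2+1}=\{t\in\F_{q^4}: t\bar t=1\}.$$
Since $\gcd(q^2-1,q^2+1)=1$, the maps $t\mapsto t^{q+1}$ and $t\mapsto t^{q-1}$ permute $U$, and $\F_{q^4}^*$ is the direct product of $\F_{q^2}^*$ and $U$. Thus every $x\in\F_{q^4}$ has a {\it polar decomposition}
$$x=zt,\qquad z\in\F_{q^2},\quad t\in U.$$
It is unique if $x\neq0$. For $x=0$ we have $z=0$, and {\it we allow every} $t\in U$. In other words, the lines $\F_{q^2}t$ with $t\in U$ cover $\F_{q^4}$, and any two of them meet exactly in $0$.

Define an involution $G$ and a field automorphism $\sigma$ of $\F_{q^4}$ by
$$G(zt)=z^qt,\qquad \sigma(y)=\bar y^{\,2}.$$
From $d\equiv 2q\pmod{q^2-1}$ and $d\equiv-2\pmod{q^2+1}$ we get
$$F(zt)=z^{2q}t^{-2}=\sigma(G(zt)).$$
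In particular $F$ is a permutation. The same automorphism is removed in \cite{TZJT,QSL}. For $c\in U\setminus\{1\}$ and $b\in\F_{q^4}$, let $N_c(b)$ be the number of solutions $x\in\F_{q^4}$ of
\begin{equation}\label{eq-main}
G(x+1)+cG(x)=b.
\end{equation}
Applying $\sigma$ to \eqref{eq-main} and replacing $x$ by $x/a$ gives
\begin{equation}\label{eq-red}
{_{\sigma(c)}\Delta_F}\bigl(a,a^d\sigma(b)\bigr)=N_c(b)\qquad\text{for all }a\in\F_{q^4}^*.
\end{equation}
As $\sigma$ permutes both $U\setminus\{1\}$ and $\F_{q^4}$, it is enough to study \eqref{eq-main}. The {\it $c$-differential spectrum} of $F$ consists of the numbers
$$\omega_{c,i}=\#\{b\in\F_{q^4}:{_c\Delta_F}(1,b)=i\}.$$

\section{The APcN property of $x^{q^3+q^2+q-1}$}\label{main}

Fix $c\in U\setminus\{1\}$. Then $c^q\ne c$, because $t\mapsto t^{q-1}$ is injective on $U$. For $b\in\F_{q^4}$, define
\begin{equation}\label{eq-P}
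\begin{aligned}
P_b(X)&=(1+c\bar bX)(1+c^q\bar b^qX)+(b+cX)(b^q+c^qX)\\
&=c^{q+1}(1+\bar b^{q+1})X^2+L(b)X+(1+b^{q+1}),
\end{aligned}
\end{equation}
where $L(b)=c(\bar b+b^q)+c^q(b+\bar b^q)$. The main theorem needs only the following proposition.

\begin{prop}\label{prop1}
Let $b\in\F_{q^4}$ and $t\in U$. The line $\F_{q^2}t$ contains at most one solution of \eqref{eq-main}. If it contains one, then $P_b(t^{q+1})=0$.
\end{prop}

\begin{proof}
Put $T=t^{q+1}$. Let $x=zt$ be a solution with $z\in\F_{q^2}$, and write $x+1=ws$ with $w\in\F_{q^2}$ and $s\in U$. Equation \eqref{eq-main}, the conjugate of $1=zt+ws$, and their $q$th powers give
\begin{align*}
b&=cz^qt+w^qs, & 1&=z^qt^{-q}+w^qs^{-q},\\
b^q&=c^qzt^q+ws^q, & 1&=zt^{-1}+ws^{-1}.
\end{align*}
Eliminating $z$ from each row, we obtain
\begin{equation}\label{eq-w}
b+cT=w^q(s+cTs^{-q}),\qquad b^q+c^qT=w(s^q+c^qTs^{-1}).
\end{equation}
Conjugate these identities and multiply them by $cT$ and $c^qT$, respectively. The right-hand sides become $w^q(cTs^{-1}+s^q)$ and $w(c^qTs^{-q}+s)$, so
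\begin{equation}\label{eq-s}
1+c\bar bT=s^{q-1}(b+cT),\qquad 1+c^q\bar b^qT=s^{1-q}(b^q+c^qT).
\end{equation}
The product of these two relations is the equation $P_b(T)=0$.

It remains to show that $b$ and $T$ determine $x$. Suppose that one of $b+cT$ and $b^q+c^qT$ is nonzero. The corresponding relation in \eqref{eq-s} determines $s^{q-1}$, and hence $s$. The corresponding identity in \eqref{eq-w} then determines $w$, and hence $x=ws+1$. If both are zero, then $w=0$, since otherwise \eqref{eq-w} would give $cT=s^{q+1}=c^qT$. In that case $x=1$.
\end{proof}

\begin{thm}\label{thm1}
For every $n\ge1$ and every $c\in\mu_{q^2+1}\setminus\{1\}$, where $q=2^n$, the function $F(x)=x^{q^3+q^2+q-1}$ is an APcN permutation of $\F_{q^4}$.
\end{thm}

\begin{proof}
Since $F$ is a permutation and $c\neq1$, we have ${_c\Delta_F}(0,b)=1$ for all $b$. By \eqref{eq-red}, it remains to prove that $\max_b N_c(b)=2$. Proposition \ref{prop1} bounds $N_c(b)$ by the number of roots of $P_b$ in $U$.

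If $b^{q+1}\ne1$, then $P_b$ has degree two, so $N_c(b)\le2$.

If $b^{q+1}=1$ and $b\ne1$, then $\bar b=b$ and $P_b(X)=(c+c^q)(b+b^{-1})X$. The only root is $0$, so $N_c(b)=0$.

If $b=1$, then $x=0$ is a solution. It lies on every line $\F_{q^2}t$, so $N_c(1)=1$ by Proposition \ref{prop1}.

Finally, $N_c(b)$ has average $1$ over $b\in\F_{q^4}$ and vanishes at the $q$ elements of the second case. Hence it takes the value $2$.
\end{proof}

We turn to the $c$-differential spectrum, for which we need the converse of Proposition \ref{prop1}.

\begin{prop}\label{prop2}
If $b\ne1$, then $N_c(b)$ equals the number of distinct roots of $P_b$ in $U$.
\end{prop}

\begin{proof}
Let $T=t^{q+1}$, with $t\in U$, be a root of $P_b$. Since $0$ is not a solution of \eqref{eq-main}, it suffices by Proposition \ref{prop1} to find a solution on $\F_{q^2}t$.

With $u=b+cT$ and $v=b^q+c^qT$, the relations \eqref{eq-s} read
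$$cT\bar u=s^{q-1}u,\qquad c^qT\bar v=s^{1-q}v.$$
The first holds for all $s\in U$ if $u=0$, and for exactly one $s\in U$ otherwise, because $\bar u/u\in U$. The same applies to the second relation and $v$. If $uv\ne0$, then $P_b(T)=0$ says that the two values of $s$ agree. We may therefore fix $s\in U$ satisfying \eqref{eq-s}.

Raise the first relation in \eqref{eq-s} to the $q$th power and multiply by $t^2$. As $t^2T^q=T$, this gives $t^2+c^q\bar b^qT=s^{-1-q}(t^2b^q+c^qT)$. Adding the second relation and multiplying by $s^{q+1}$, we get
\begin{equation}\label{eq-b}
(s+t)^2b^q=(1+t)^2s^{q+1}+c^q(1+s)^2t^{q+1}.
\end{equation}

If $s\ne t$, then $\{s,t\}$ is a basis of $\F_{q^4}$ over $\F_{q^2}$, so $zt+ws=1$ for some $z,w\in\F_{q^2}$. Put $x=zt$ and $b'=G(x+1)+cG(x)$. By the proof of Proposition \ref{prop1}, $b'$ also satisfies \eqref{eq-s}, and hence \eqref{eq-b}, with the same $s$ and $t$. Thus $b'=b$.

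If $s=t$, then \eqref{eq-b} becomes $(1+c^q)(1+t)^2T=0$, so $s=t=1$. The first relation in \eqref{eq-s} now reads $c(\bar b+1)=b+1$, which means that $y=(b+1)/(c+1)$ lies in $\F_{q^2}$. For $x=y^q\in\F_{q^2}$ we have $G(x+1)+cG(x)=(c+1)y+1=b$.
\end{proof}

\begin{thm}\label{thm2}
Let $c\in\mu_{q^2+1}\setminus\{1\}$. Then ${_c\Delta_F}(1,b)=1$ if and only if $b\in\F_q+\F_qc$, and the $c$-differential spectrum of $F$ is
$$\omega_{c,0}=\omega_{c,2}=\frac{q^4-q^2}{2},\qquad \omega_{c,1}=q^2.$$
\end{thm}

\begin{proof}
We first show that $N_c(b)=1$ if and only if $L(b)=0$. If $b^{q+1}=1$, then $L(b)=(c+c^q)(b+b^{-1})$, and by the proof of Theorem \ref{thm1} both conditions mean $b=1$. If $b^{q+1}\neq1$, then $P_b$ is quadratic, and by \eqref{eq-P} the product of its roots lies in $U$. For $L(b)\ne0$ the roots are distinct, and both or neither lie in $U$. For $L(b)=0$ there is a double root, which lies in $U$ because its square does. The claim follows from Proposition \ref{prop2}.

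Now write $b=\alpha+\beta c$ with $\alpha,\beta\in\F_{q^2}$. Then
\begin{align*}
L(b)&=(c+c^q)(\alpha+\alpha^q)+(1+c^{q+1})(\beta+\beta^q),\\
cL(b)^q&=(1+c^{q+1})(\alpha+\alpha^q)+(c+c^q)(\beta+\beta^q).
\end{align*}
This linear system in $\alpha+\alpha^q$ and $\beta+\beta^q$ has determinant $(1+c)^{2(q+1)}\ne0$. Hence $L(b)=0$ if and only if $\alpha,\beta\in\F_q$. Since $\sigma(\F_q+\F_qc)=\F_q+\F_q\sigma(c)$, the first assertion follows from \eqref{eq-red}, and so $\omega_{c,1}=q^2$. Counting the elements $b$ and the elements $x$ gives
$$\omega_{c,0}+\omega_{c,1}+\omega_{c,2}=q^4=\omega_{c,1}+2\omega_{c,2},$$
which determines the other two values.
\end{proof}

\section{Concluding remarks}

We have reproved both theorems of \cite{TZJT}, for all $n\geq1$ and all $c\in\mu_{q^2+1}\setminus\{1\}$, from the two identities \eqref{eq-w}. The bound $2$ has a simple explanation: each $\F_{q^2}$-line through the origin contains at most one solution, and the lines containing a nonzero solution are given by the roots of one quadratic polynomial. The proof also solves the equation, since each solution is recovered from a root of $P_b$ in $U$ by means of \eqref{eq-s} and \eqref{eq-w}.

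\begin{thebibliography}{99}

\bibitem{BS} E. Biham and A. Shamir, Differential cryptanalysis of DES-like cryptosystems, J. Cryptology 4 (1991), 3--72.

\bibitem{borisov} N. Borisov, M. Chew, R. Johnson and D. Wagner, Multiplicative differentials, in: Fast Software Encryption 2002, LNCS 2365, Springer, 2002, 17--33.

\bibitem{EFRST} P. Ellingsen, P. Felke, C. Riera, P. St\u{a}nic\u{a} and A. Tkachenko, $C$-differentials, multiplicative uniformity, and (almost) perfect $c$-nonlinearity, IEEE Trans. Inf. Theory 66 (2020), 5781--5789.

\bibitem{KM} K. H. Kim and S. Mesnager, Solving $X^{2^{3n}+2^{2n}+2^n-1}+(X+1)^{2^{3n}+2^{2n}+2^n-1}=b$ in $\F_{2^{4n}}$ and an alternative proof of a conjecture on the differential spectrum of the related monomial functions, Finite Fields Appl. 83 (2022), 102086.

\bibitem{LXXYZ} N. Li, X. Xie, R. Xu, Y. Yu and X. Zeng, Complete characterization of the differential spectrum of a Niho type power function, arXiv:2608.11757, 2026.

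\bibitem{N} K. Nyberg, Differentially uniform mappings for cryptography, in: EUROCRYPT '93, LNCS 765, Springer, 1994, 55--64.

\bibitem{QSL} L. Qian, M. Shi and W. Lu, A new method for solving the equation $x^d+(x+1)^d=b$ in $\F_{q^4}$ where $d=q^3+q^2+q-1$, arXiv:2305.10671, 2023.

\bibitem{TLWZTJ} Z. Tu, N. Li, Y. Wu, X. Zeng, X. Tang and Y. Jiang, On the differential spectrum and the APcN property of a class of power functions over finite fields, IEEE Trans. Inf. Theory 69 (2023), 582--597.

\bibitem{TZJT} Z. Tu, X. Zeng, Y. Jiang and X. Tang, A class of APcN power functions over finite fields of even characteristic, arXiv preprint, July 2021.

\bibitem{WMLZ} Z. Wang, S. Mesnager, N. Li and X. Zeng, On differential properties of a class of Niho-type power functions, arXiv:2305.05231, 2023.

\bibitem{XMLHZ} X. Xie, S. Mesnager, N. Li, D. He and X. Zeng, On the Niho type locally-APN power functions and their boomerang spectrum, arXiv:2208.02626, 2022.

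\end{thebibliography}

\end{document}
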